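\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On the torsion in $H^*(\operatorname{Hom}(\mathbb{Z}^m,G)_1;\mathbb{Z})$ and the order of the Weyl group}
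\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57T10, 57S15, 55M35}


\begin{abstract}
Let $G$ be a compact connected Lie group with Weyl group $W$ and let $m\geq 2$. We prove that the identity component of the space of commuting $m$-tuples in $G$ has $p$-torsion in its integral cohomology exactly when $p$ divides the order of $W$. This confirms a conjecture of Kishimoto and Takeda. The same primes occur in the local cohomology at the trivial tuple. For the classical groups, the number of $p$-primary summands exceeds the total Betti number by a factor which is exponential in the rank.

The proofs rest on a general inequality for the torsion of $G$-spaces whose isotropy groups have maximal rank.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $G$ is a compact connected Lie group of rank $r$ with Lie algebra $\fg$. We fix a maximal torus $T$ with Lie algebra $\ft$ and normalizer $N$, and write $W=N/T$. The commuting $m$-tuples in $G$ form a closed subspace $\Hom(\Z^m,G)$ of $G^m$. It need not be connected, and we set
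\[ C_m(G)\coloneqq\Hom(\Z^m,G)_1, \]
the component of the trivial homomorphism. A tuple belongs to $C_m(G)$ if and only if its entries lie in a common maximal torus \cite[\S 4]{Baird}. Conjugation therefore defines a surjection $\varphi\colon G/T\times T^m\to C_m(G)$. This map is constant on the orbits of the diagonal action of $W$, so for every ring $R$ it induces a homomorphism
\begin{equation}\label{eq:phi}
\varphi^*\colon H^*(C_m(G);R)\to H^*(G/T\times T^m;R)^W .
\end{equation}

Commuting tuples describe flat bundles over tori, and their components were studied from this point of view by Borel, Friedman and Morgan \cite{BFM}. The systematic study of their homotopy types began with Adem and Cohen \cite{AC}. Baird \cite{Baird} proved that \eqref{eq:phi} is an isomorphism over any field in which $|W|$ is invertible, and Ramras and Stafa \cite{RS} used this to give a formula for the Poincar\'e series of $C_m(G)$. Baird's theorem implies that a prime $p$ can occur as the order of an element of $H^*(C_m(G);\Z)$ only if it divides $|W|$.

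For $m=1$ the converse is false, since $C_1(G)=G$ and the groups $SU(n)$ and $Sp(n)$ have torsion-free cohomology. For $m\geq2$, the computations for $SU(2)$ in \cite{AC,BJS,Crabb} already exhibit $2$-torsion. Kishimoto and Takeda \cite{KT} attacked the general problem by decomposing $C_m(G)$ as a homotopy colimit indexed by the faces of a Weyl alcove. For $m\geq 2$ they proved the converse when $G$ is $SU(n)$, $G_2$, $F_4$ or $E_6$, and for $p=2$ when $G$ is simple and simply connected. They also obtained partial results for the spin groups, $E_7$ and $E_8$, and conjectured that the converse always holds. (They work with homology, which has the same torsion primes.) We prove their conjecture.

\begin{theorem}\label{thm:main}
Let $G$ be a compact connected Lie group, let $m\geq2$ and let $p$ be a prime. Then $H^*(C_m(G);\Z)$ has $p$-torsion if and only if $p$ divides $|W|$.
\end{theorem}

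No hypothesis on $\pi_1(G)$ is needed, and the proof does not use the results of \cite{KT}. Before outlining it in Section~\ref{ss:outline}, we state some consequences and refinements. The first shows that Baird's description fails in both directions at every prime which it excludes.

\begin{corollary}\label{cor:Weyl}
Let $m\geq2$ and $R=\Zp$. If $p$ does not divide $|W|$, then \eqref{eq:phi} is an isomorphism. If $p$ divides $|W|$, then \eqref{eq:phi} is neither injective nor surjective.
\end{corollary}

\begin{corollary}\label{cor:nil}
Let $\Gamma$ be a finitely generated nilpotent group whose abelianization has rank at least $2$, and let $K$ be either $G$ or its complexification. Then $H^*(\Hom(\Gamma,K)_1;\Z)$ has $p$-torsion if and only if $p$ divides $|W|$.
\end{corollary}

Theorem~\ref{thm:main} has a local counterpart. Consider the cone
\[ C_m(\fg)\coloneqq\{(\xi_1,\dots,\xi_m)\in\fg^m \mid [\xi_i,\xi_j]=0 \text{ for all } i,j\}. \]
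The exponential map identifies a neighbourhood of its vertex with a neighbourhood of the trivial tuple in $C_m(G)$. Hence its cohomology with compact supports, $H^*_c(C_m(\fg);\Z)$, is the local cohomology of $C_m(G)$ at that point.

\begin{theorem}\label{thm:local}
For $m\geq2$, the group $H_c^*(C_m(\fg);\Z)$ has $p$-torsion if and only if $p$ divides $|W|$.
\end{theorem}

We can also estimate the amount of torsion. For a locally compact space $X$ and a field $\F$, let $b(X;\F)$ be the total dimension of $H^*_c(X;\F)$. When the one-point compactification of $X$ is a finite polyhedron, let $t_p(X)$ be the number of summands in a decomposition of the $p$-primary torsion of $H_c^*(X;\Z)$ into non-trivial cyclic groups. By the Universal Coefficient Theorem,
\begin{equation}\label{eq:UCT}
b(X;\F_p)=b(X;\Q)+2\,t_p(X).
\end{equation}
Rationally one has $b(C_m(G);\Q)=2^{mr}$ and $b(C_m(\fg);\Q)=1$; see Proposition~\ref{prop:Baird}.

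\begin{theorem}\label{thm:growth}
Let $G$ be one of $U(r)$, $SU(r{+}1)$, $Sp(r)$, $SO(2r)$ and $SO(2r{+}1)$, let $m\geq2$ and set $k=\lfloor r/p\rfloor$. Then
\[ b(C_m(G);\F_p)\geq (1+2^{1-mp})^k\,2^{mr}
\quad\text{and}\quad
b(C_m(\fg);\F_p)\geq 3^k . \]
In particular, for fixed $m$ and $p$, the ratio $t_p(C_m(G))/b(C_m(G);\Q)$ grows at least exponentially with $r$.
\end{theorem}

\subsection{A general inequality for torsion}\label{ss:outline}
We will deduce these theorems from the case in which $W$ is the symmetric group $\Sigma_p$. The reduction applies to the following class of actions, which in a topological setting has been studied by Baird \cite{Baird} and by Adem and G\'omez \cite{AG}.

\begin{definition}\label{def:maxrank}
A \emph{maximal rank $G$-space} is a closed, $G$-invariant, semialgebraic subset $X$ of a finite-dimensional real representation of $G$, such that every isotropy group $G_x$ contains a maximal torus of $G$.
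\end{definition}

The one-point compactification of a closed semialgebraic set is a finite polyhedron \cite[\S\S 2.5, 9.2]{BCR}, so \eqref{eq:UCT} applies to $X$. It also applies to the fixed set of any subgroup, which is the intersection of $X$ with a linear subspace.

Both $C_m(G)$ and $C_m(\fg)$ are maximal rank $G$-spaces under conjugation. For $C_m(G)$, embed $G$ as a real algebraic set of matrices and recall that the components of a real algebraic set are semialgebraic. For $C_m(\fg)$, recall that every abelian subalgebra of $\fg$ is tangent to a maximal torus. The fixed sets of $T$ are
\[ C_m(G)^T=T^m \quad\text{and}\quad C_m(\fg)^T=\ft^m . \]

We write $H^0$ for the identity component of a Lie group $H$, and call a closed subgroup $S\subseteq T$ \emph{$p$-toral} if $S/S^0$ is a $p$-group. Its connected centralizer $L=Z_G(S)^0$ has $T$ as a maximal torus. The roots of $L$ are the roots of $G$ which are trivial on $S$.

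\begin{theorem}\label{thm:ineq}
Let $X$ be a maximal rank $G$-space, let $S\subseteq T$ be $p$-toral and let $L=Z_G(S)^0$. Suppose that $F$ is a union of components of $X^S$ which contains $X^T$ and is a maximal rank $L$-space. Then
\[ t_p(F)\leq t_p(X). \]
\end{theorem}

The reason is that the total mod $p$ Betti number cannot increase on passing from $X$ to $F$, while the rational one does not change. The use of Smith theory to compare the torsion of a compact Lie group with that of its subgroups and homogeneous spaces goes back to Borel \cite{Borel61}.

\begin{corollary}\label{cor:mono}
If $S\subseteq T$ is $p$-toral and $L=Z_G(S)^0$ has Lie algebra $\fl$, then
\[ t_p(C_m(L))\leq t_p(C_m(G)) \quad\text{and}\quad t_p(C_m(\fl))\leq t_p(C_m(\fg)). \]
\end{corollary}

When $p$ divides $|W|$, we can choose $S$ so that $L$ has root system $A_{p-1}$. For such a group we construct a torsion class directly, starting from a torsion class on the space of maximal tori of $PU(p)$.

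Since Theorem~\ref{thm:ineq} is proved by counting, it controls neither the degrees nor the orders of the classes which it produces. In particular, we do not answer the following

\begin{question}
Suppose that $p$ divides $|W|$. What is the least degree in which $H^*(C_2(G);\Z)$ has $p$-torsion?
\end{question}

\subsection*{Organisation}
Section~\ref{s:maxrank} treats maximal rank $G$-spaces and contains the proofs of Theorem~\ref{thm:ineq} and Corollary~\ref{cor:mono}. Section~\ref{s:typeA} constructs torsion classes for groups of type $A_{p-1}$. Section~\ref{s:proofs} combines the two to prove the remaining results of this introduction.

\section{Actions with isotropy of maximal rank}\label{s:maxrank}

We use sheaf cohomology, which agrees with singular cohomology for all the spaces that occur. We need two classical facts about the flag manifold: $H^*(G/T;\Z)$ is torsion-free, and $H^*(G/T;\Q)$, with its grading ignored, is the regular representation of $W$. The first follows from the Bruhat decomposition, and for the second see \cite{Borel53}.

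Let $X$ be a maximal rank $G$-space. We regard $G/N$ as the space of maximal tori of $G$ and define
\[ \wt X\coloneqq\{(T',x)\in G/N\times X \mid T'\subseteq G_x\}. \]
The two projections are denoted by
\[ \pi\colon \wt X\to G/N \quad\text{and}\quad q\colon \wt X\to X. \]
The map $q$ is proper, and $\pi$ is a fibre bundle with fibre $X^T$. More precisely,
\begin{equation}\label{eq:Xtilde}
\wt X\cong G\times_N X^T=(G/T\times X^T)/W,
\end{equation}
where $W$ acts freely by $nT\cdot(gT,x)=(gn^{-1}T,nx)$.

The next lemma and proposition are Baird's argument \cite[\S 3]{Baird}. We include them because we need a relative version with compact supports.

\begin{lemma}\label{lem:VB}
Let $R$ be a subring of $\Q$ and let $A\subseteq X$ be closed. Suppose that for every $x\notin A$ the order of the Weyl group of $G_x^0$ is a unit in $R$. Then
\[ q^*\colon H_c^*(X\smallsetminus A;R)\to H_c^*(\wt X\smallsetminus q^{-1}(A);R) \]
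is an isomorphism.
\end{lemma}

\begin{proof}
Let $x\notin A$ and put $H=G_x^0$. Since $H$ has the same rank as $G$, the fibre $q^{-1}(x)$ is the space of maximal tori of $H$. It is the quotient of $H/T_H$ by the free action of the Weyl group $W_H$, where $T_H$ is a maximal torus of $H$. As $|W_H|$ is a unit in $R$, the transfer gives
\[ H^*(q^{-1}(x);R)\cong H^*(H/T_H;R)^{W_H}. \]
The right-hand side is torsion-free and has rank one, by the two facts above. It is therefore a copy of $R$ in degree $0$. Thus, over $X\smallsetminus A$, the map $q$ is proper with $R$-acyclic fibres. By the Vietoris--Begle Theorem \cite[II.11]{BredonSheaf}, such a map induces an isomorphism on cohomology with compact supports.
\end{proof}

\begin{proposition}\label{prop:Baird}
Let $X$ be a maximal rank $G$-space.
\begin{enumerate}
\item If $|W|$ is a unit in $R\subseteq\Q$, then the action map $G/T\times X^T\to X$ induces an isomorphism
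\[ H_c^*(X;R)\cong\bigl(H^*(G/T;R)\otimes_R H_c^*(X^T;R)\bigr)^W. \]
\item We have $b(X;\Q)=b(X^T;\Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Weyl group of each $G_x^0$ is isomorphic to a subgroup of $W$. So Lemma~\ref{lem:VB} applies with $A=\emptyset$, and (1) follows from \eqref{eq:Xtilde}, the transfer and the K\"unneth formula. For any finite-dimensional $\Q W$-module $M$, the invariants $(\Q W\otimes M)^W$ have the same dimension as $M$. Taking $R=\Q$ in (1) therefore gives (2).
\end{proof}

The other ingredient is the Smith--Floyd inequality: if a group $P$ of order $p$ acts on a locally compact Hausdorff space $Y$, then
\begin{equation}\label{eq:Smith}
b(Y^P;\F_p)\leq b(Y;\F_p).
\end{equation}
This is \cite[Theorem III.7.9]{Bredon}, applied to the one-point compactification of $Y$ relative to the point at infinity. By induction on the order, \eqref{eq:Smith} holds for every finite $p$-group $P$.

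\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Let $V$ be the representation containing $X$. The group $S$ is the product of a torus and a finite abelian $p$-group. Hence the finite $p$-groups
\[ P_j\coloneqq\{s\in S\mid s^{p^j}=1\} \]
form an increasing sequence with dense union in $S$. The linear subspaces $V^{P_j}$ decrease and have intersection $V^S$, so $V^{P_j}=V^S$ for some $j$. For this $j$ we have $X^{P_j}=X^S$. The semialgebraic set $X^S$ has finitely many components, so $F$ is open and closed in it. Now \eqref{eq:Smith} gives
\[ b(F;\F_p)\leq b(X^S;\F_p)\leq b(X;\F_p). \]

On the other hand, $T$ is a maximal torus of both $G$ and $L$, and $F^T=X^T$. Applying Proposition~\ref{prop:Baird}(2) to the $L$-space $F$ and to the $G$-space $X$, we find
\[ b(F;\Q)=b(X^T;\Q)=b(X;\Q). \]
Subtracting and using \eqref{eq:UCT} gives $t_p(F)\leq t_p(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mono}]
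Since $\fg^S=\fl$, we have $C_m(\fg)^S=C_m(\fl)$, and Theorem~\ref{thm:ineq} applies with $F=C_m(\fl)$. For the groups there are inclusions
\[ T^m\subseteq C_m(L)\subseteq C_m(G)^S\subseteq \Hom(\Z^m,Z_G(S)). \]
The component of the trivial tuple in the last space is contained in $L^m$, so it equals $C_m(L)$. It follows that $C_m(L)$ is a component of $C_m(G)^S$, and Theorem~\ref{thm:ineq} applies with $F=C_m(L)$.
\end{proof}

\section{Torsion classes for groups of type $A_{p-1}$}\label{s:typeA}

In this section the root system of $G$ is $A_{p-1}$. Thus $W=\Sigma_p$ and $G/Z\cong PU(p)$, where $Z$ is the centre of $G$. The centre may be disconnected and may have positive dimension. We write $\fz$ for its Lie algebra and
\[ c\coloneqq\dim Z=r-(p-1)<r. \]
Cohomology has coefficients in $\Zp$ unless others are shown. Our goal is

\begin{proposition}\label{prop:typeA}
If $G$ has root system $A_{p-1}$ and $m\geq2$, then
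\[ t_p(C_m(G))\geq1 \quad\text{and}\quad t_p(C_m(\fg))\geq1. \]
\end{proposition}

We first find torsion on $G/N$. We then move it to $\wt X$ by a Gysin map, which raises its degree far enough for it to descend to $X$.

The space $G/N$ depends only on $G/Z$. It is the manifold of \emph{frames} in $\C^p$, meaning unordered sets of $p$ mutually orthogonal lines. The cohomology of such manifolds has been studied in detail by Guerra and Jana \cite{GJ}. We need only the following fact, which has a short proof.

\begin{lemma}\label{lem:frames}
The group $H^*(G/N)$ has non-zero torsion.
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$ and let $g=\operatorname{diag}(1,\zeta,\dots,\zeta^{p-1})$, an element of order $p$ acting smoothly on the manifold of frames. It fixes the frame of coordinate axes. The tangent space at this point is the sum of the real root spaces, on which $g$ acts as multiplication by the numbers $\zeta^{i-j}\neq1$, $i<j$. So this fixed point is isolated.

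The vectors $v_j=(1,\zeta^j,\dots,\zeta^{(p-1)j})$, $j\in\Z/p$, are mutually orthogonal and satisfy $gv_j=v_{j+1}$. The lines they span form a second fixed frame. Hence the fixed set of $g$ is disconnected, and $b(G/N;\F_p)\geq2$ by \eqref{eq:Smith}. Since $H^*(G/N;\Q)=H^*(G/T;\Q)^W$ has dimension one, \eqref{eq:UCT} gives $t_p(G/N)\geq1$.
\end{proof}

Let $d$ be the largest degree in which $H^*(G/N)$ has non-zero torsion, and fix a non-zero torsion class
\[ w\in H^d(G/N). \]

Let $m\geq1$ and let $X$ be $C_m(G)$ or $C_m(\fg)$. The fixed set $X^G$ is $Z^m$ or $\fz^m$ respectively, and
\[ B\coloneqq q^{-1}(X^G)=G/N\times X^G. \]
If $x\notin X^G$, then $G_x^0$ is a proper connected subgroup of maximal rank. After conjugation, its roots form a proper subset of $A_{p-1}$ which is stable under its Weyl group. Since $\Sigma_p$ is transitive on roots, this Weyl group is a proper subgroup of $\Sigma_p$. It is generated by transpositions, so it is a product of symmetric groups on fewer than $p$ letters, and its order is prime to $p$. Lemma~\ref{lem:VB} therefore gives an isomorphism
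\begin{equation}\label{eq:excision}
q^*\colon H_c^*(X\smallsetminus X^G)\xrightarrow{\ \cong\ }H_c^*(\wt X\smallsetminus B).
\end{equation}
With $R=\Q$ and $A=\emptyset$, it also gives an isomorphism
\begin{equation}\label{eq:rational}
q^*\colon H_c^*(X;\Q)\xrightarrow{\ \cong\ }H_c^*(\wt X;\Q).
\end{equation}

\begin{lemma}\label{lem:descend}
If $n>d+mc$ and $H_c^n(\wt X)$ has non-zero torsion, then so does $H_c^n(X)$.
\end{lemma}

\begin{proof}
The space $X^G$ is a finite disjoint union of tori or a vector space, of dimension $mc$. So $H_c^*(X^G)$ is free and vanishes above degree $mc$. By the K\"unneth formula, $H_c^*(B)$ has no torsion above degree $d+mc$.

Let $y\in H_c^n(\wt X)$ be a non-zero torsion class. Its restriction to $B$ is zero, so $y$ comes from $H_c^n(\wt X\smallsetminus B)$. By \eqref{eq:excision} and the naturality of extension by zero, $y=q^*x$ for some $x\in H_c^n(X)$. Then $x\neq0$, and $x$ is a torsion class by \eqref{eq:rational}.
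\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:typeA}]
Let $E=G\times_N\ft$, a real vector bundle of rank $r$ over $G/N$. The sum of an even number of copies of $E$ has a complex structure, and so is oriented.

\smallskip
\noindent
(i) \emph{The space $C_m(G)$.} Inserting and forgetting entries shows that $C_2(G)$ is a retract of $C_m(G)$, so we may take $X=C_2(G)$. Then
\[ \pi\colon\wt X=G\times_NT^2\to G/N \]
is a smooth bundle of closed manifolds whose vertical tangent bundle is $\pi^*(E\oplus E)$. It has the section $s(T')=(T',(1,1))$, with normal bundle $E\oplus E$. Both $\pi$ and $s$ are thus oriented maps, and their Gysin homomorphisms
\[ H^d(G/N)\xrightarrow{\ s_!\ }H^{d+2r}(\wt X)\xrightarrow{\ \pi_!\ }H^d(G/N) \]
satisfy $\pi_!\circ s_!=\operatorname{Id}$. Hence $s_!(w)$ is a non-zero torsion class. Its degree is $d+2r>d+2c$, so Lemma~\ref{lem:descend} applies.

\smallskip
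\noindent
(ii) \emph{The space $X=C_m(\fg)$ with $m$ even.} Here $\wt X$ is the total space of the oriented bundle $E^{\oplus m}$. The Thom isomorphism carries $w$ to a non-zero torsion class in $H_c^{d+mr}(\wt X)$. Since $d+mr>d+mc$, Lemma~\ref{lem:descend} applies.

\smallskip
\noindent
(iii) \emph{The space $X=C_m(\fg)$ with $m\geq3$ odd.} We start from $C_1(\fg)=\fg$, for which $\wt\fg$ is the total space of $E$. Using \eqref{eq:excision} with $m=1$, we have an exact sequence
\[ H_c^{d+c}(\wt\fg)\to H_c^{d+c}(G/N\times\fz)\to H_c^{d+c+1}(\fg\smallsetminus\fz). \]
The middle group is isomorphic to $H^d(G/N)$. The last group is torsion-free, because $\fg\smallsetminus\fz$ is the product of a sphere and a Euclidean space. So $w$ lifts to a non-zero class $y\in H_c^{d+c}(\wt\fg)$. Now
\[ d+c\leq\dim G/T+c<\dim\fg, \]
so $H_c^{d+c}(\wt\fg;\Q)\cong H_c^{d+c}(\fg;\Q)=0$ by \eqref{eq:rational}, and $y$ is a torsion class.

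Finally, $\wt X$ is the total space of the pull-back of the oriented bundle $E^{\oplus(m-1)}$ to $\wt\fg$. The Thom isomorphism carries $y$ to a non-zero torsion class of degree $d+c+(m-1)r>d+mc$, and Lemma~\ref{lem:descend} applies once more.
\end{proof}

\begin{example}
For $G=SU(2)$ and $p=2$ we have $G/N=\R P^2$, $d=2$ and $r=1$. Part (i) of the proof produces $2$-torsion in $H^4(C_2(SU(2));\Z)$. This agrees with the computation of Adem and Cohen \cite{AC}, who found this group to be $\Z/2$.
\end{example}

\section{The torsion primes of $C_m(G)$}\label{s:proofs}

We return to an arbitrary compact connected Lie group $G$, and denote its root system by $\Phi$.

\subsection{Subgroups of type $A_{p-1}$}
For a set $I$ of simple roots, let $S_I$ be the identity component of $\bigcap_{\alpha\in I}\ker\alpha\subseteq T$. The roots which are trivial on $S_I$ are those in the span of $I$. Hence the root system of $Z_G(S_I)$ has $I$ as a set of simple roots. Being a torus, $S_I$ is $p$-toral for every $p$.

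\begin{lemma}\label{lem:roots}
If $p$ divides $|W|$, then there is a $p$-toral subgroup $S\subseteq T$ such that $Z_G(S)^0$ has root system $A_{p-1}$.
\end{lemma}

\begin{proof}
If $p=2$, take $S=S_I$ where $I$ is a single simple root. Let $p$ be odd, and choose an irreducible component $\Psi$ of $\Phi$ whose Weyl group has order divisible by $p$. For $\Psi\neq G_2$, the table lists the odd primes dividing this order and a subdiagram of type $A$ of the Dynkin diagram.
\[
\begin{array}{c|cccccc}
\Psi & A_n & B_n,\,C_n,\,D_n & F_4 & E_6 & E_7 & E_8\\ \hline
\text{odd primes} & p\leq n+1 & p\leq n & 3 & 3,5 & 3,5,7 & 3,5,7\\
\text{subdiagram} & A_n & A_{n-1} & A_2 & A_5 & A_6 & A_7
\end{array}
\]
In each column the subdiagram contains a subdiagram $I$ of type $A_{p-1}$, and we take $S=S_I$.

It remains to treat $\Psi=G_2$ and $p=3$. Let $\alpha$ be the short and $\beta$ the long simple root of $\Psi$. The homomorphism of tori $(\alpha,\beta)\colon T\to S^1\times S^1$ is surjective, and so it is surjective on elements of $3$-power order. Choose $t\in T$ of $3$-power order with $\alpha(t)=e^{2\pi i/3}$ and $\beta(t)=1$. The subgroup $S$ generated by $t$ and $S_{\{\alpha,\beta\}}$ is $3$-toral. The roots which are trivial on $S$ are the roots of $\Psi$ in which the coefficient of $\alpha$ is divisible by $3$, namely
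\[ \pm\beta,\quad \pm(3\alpha+\beta),\quad \pm(3\alpha+2\beta). \]
They form a system of type $A_2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:local}]
Let $X$ be $C_m(G)$ or $C_m(\fg)$, so that $X^T$ is $T^m$ or $\ft^m$. If $p$ does not divide $|W|$, then Proposition~\ref{prop:Baird}(1) embeds $H_c^*(X;\Zp)$ in a free $\Zp$-module, and so $t_p(X)=0$.

If $p$ divides $|W|$, choose $S$ as in Lemma~\ref{lem:roots} and put $L=Z_G(S)^0$. Corollary~\ref{cor:mono} and Proposition~\ref{prop:typeA}, the latter applied to $L$, give
\[ t_p(C_m(G))\geq t_p(C_m(L))\geq1 \quad\text{and}\quad t_p(C_m(\fg))\geq t_p(C_m(\fl))\geq1. \qedhere \]
\end{proof}

\subsection{Growth for the classical groups}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Each of the listed groups contains a standard copy of $U(r)$ of the form $Z_G(S_J)$, where $J$ is a subdiagram of type $A_{r-1}$. Hence the block diagonal subgroup
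\[ L=U(p)^k\times U(1)^{r-pk}\subseteq U(r) \]
equals $Z_G(S_I)$ for some $I\subseteq J$. We have
\[ C_m(L)=C_m(U(p))^k\times(S^1)^{m(r-pk)}
\quad\text{and}\quad
C_m(\fl)=C_m(\mathfrak{u}(p))^k\times\R^{m(r-pk)}. \]
By Proposition~\ref{prop:typeA} and \eqref{eq:UCT},
\[ b(C_m(U(p));\F_p)\geq2^{mp}+2 \quad\text{and}\quad b(C_m(\mathfrak{u}(p));\F_p)\geq3. \]
The K\"unneth formula now gives the two stated bounds with $L$ in place of $G$. Passing from $L$ to $G$ leaves the total rational Betti numbers unchanged and, by Corollary~\ref{cor:mono}, does not decrease $t_p$. So the bounds for $G$, and the last assertion, follow from \eqref{eq:UCT}.
\end{proof}

\subsection{Weyl group invariants}

\begin{proof}[Proof of Corollary~\ref{cor:Weyl}]
The first assertion is Proposition~\ref{prop:Baird}(1). Suppose that $p$ divides $|W|$. The target of \eqref{eq:phi} is torsion-free, so $\varphi^*$ is not injective by Theorem~\ref{thm:main}.

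Let $\omega$ generate $H^{\dim G}(G/T\times T;\Zp)$. A reflection reverses the orientations of both $G/T$ and $T$, so $\omega$ is $W$-invariant. The conjugation map $\varphi_1\colon G/T\times T\to G$ has degree $\pm|W|$, so $\omega$ is not in the image of $\varphi_1^*$. Pull $\omega$ back to an invariant class $\omega'$ on $G/T\times T^m$, using the first coordinate of $T^m$. If $\omega'=\varphi^*(x)$, then restriction to tuples of the form $(g,1,\dots,1)$ gives $\omega=\varphi_1^*(x|_G)$, a contradiction. Hence $\varphi^*$ is not surjective.
\end{proof}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
Let $G_\C$ be the complexification of $G$. Bergeron \cite{Bergeron} proved that $\Hom(\Gamma,G_\C)$ deformation retracts onto $\Hom(\Gamma,G)$ for every finitely generated nilpotent group $\Gamma$; the abelian case is due to Pettet and Souto \cite{PS}. So we may assume that $K=G$. By a theorem of Bergeron and Silberman \cite{BS}, abelianization induces a homotopy equivalence
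\[ \Hom(\Gamma/[\Gamma,\Gamma],G)_1\simeq\Hom(\Gamma,G)_1 . \]
Write $\Gamma/[\Gamma,\Gamma]=\Z^m\oplus A$, with $A$ finite and $m\geq2$. Since $G$ has no small subgroups, the trivial homomorphism is isolated in $\Hom(A,G)$. The left-hand side is therefore $C_m(G)$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
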